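# A short proof that three odd subgraphs and one edge suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Petruševski and Yang proved that every connected loopless multigraph, apart from two families of triangles, has an odd 4-edge-colouring in which the fourth colour is used on at most one edge, whose ends share another colour. We give a short, direct and self-contained proof. The same tools give a short proof of their theorem on covering a simple graph by three odd subgraphs.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. The *bouquet* $xy$ is the set of all edges joining two adjacent vertices $x,y$. A vertex is *even* or *odd* according to its degree, and a bouquet according to its size. A *Shannon triangle* is a graph on three pairwise adjacent vertices. It has type $(2,2,2)$ if no bouquet is odd, and type $(2,2,1)$ if exactly one is.

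A *$k$-colouring* assigns one of the colours $1,\dots,k$ to each edge. A vertex *sees* the colours of its edges. A colouring is *odd at $x$* if each colour that $x$ sees occurs an odd number of times at $x$. It is *odd* if it is odd at every vertex. Equivalently, each colour class forms an *odd subgraph*, one in which all degrees are odd.

### Previous results

Pyber [8] proved that simple graphs have odd 4-colourings and that connected graphs of even order have odd 3-colourings. The wheel with four spokes needs four colours. After work of Lužar, Petruševski and Škrekovski [3], Petruševski [5] proved that four colours suffice for every connected graph other than the Shannon triangles of the two types above, with the fourth colour used at most twice. The strongest general result is the following theorem, which settled a conjecture from [7].

**Theorem A** (Liu, Petruševski and Yang [2, Theorem 1.3]). *Let $G$ be a connected graph that is not a Shannon triangle of type $(2,2,2)$ or $(2,2,1)$. Then either $G$ has an odd 3-colouring, or it has an odd 4-colouring in which colour 4 is used on a single edge $e$ and the ends of $e$ see a common colour from $\{1,2,3\}$.*

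If $G$ has no odd 3-colouring, then $G-e$ needs exactly three colours, since otherwise $e$ could take the third.

Mátrai [4] proved that three odd subgraphs cover any simple graph, and Petruševski and Škrekovski [6] bounded the overlap needed. The second theorem of [2] sharpens these results.

**Theorem B** ([2]). *The edges of a connected simple graph can be covered by three odd subgraphs (possibly empty) so that at most one edge is covered twice and all others are covered exactly once.*

More recently, Kano, Maezawa and Ozeki [1] showed that 4-connected simple graphs of odd order have odd 3-colourings. I know of no proofs of Theorems A and B other than those in [2].

### What is new

The contribution is simpler proofs of both theorems at full strength. The proof of Theorem A in [2] analyses a minimal counterexample through seven preparatory statements and eight claims. It reduces edge multiplicities, eliminates all cut vertices, studies end-blocks, and colours several special families separately.

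The proof here needs no minimal counterexample, no reduction of multiplicities and no block decomposition. It uses two standard facts about forests and one extension lemma, all proved below. Two observations make it short.

1. It is unnecessary to make $G-v$ connected. It is enough that all its components have even order, and this takes one paragraph to arrange.
2. At a vertex whose bouquets are all even, there is a simple parity criterion for extending a colouring (Lemma 3(b),(c)). It produces a vertex with only two neighbours, and two explicit colourings finish the proof.

Several ingredients come from earlier work. Lemmas 1 and 2 are the standard tools of [4, 8]. Splitting a vertex into leaves, and restricting a forest to one edge at a prescribed vertex, appear in [5]. Lemma 3(a) and Step 2 follow the argument of [2, Lemma 3.3]. Step 1 streamlines the gluing in [2, Claim 2(1) and Lemma 3.8], and Lemma 3(c) generalises the idea of [2, Lemma 3.1]. No result of these papers is assumed.

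## 2. Tools

A *parity forest* of $G$ is a spanning forest $F$, possibly with isolated vertices, such that every vertex has odd degree in $G-E(F)$. Thus $d_F(x)$ and $d_G(x)$ have opposite parities for every $x$. If $e\in E(F)$, then $F-e$ is a parity forest of $G-e$. A *maximal forest* consists of a spanning tree of each component.

**Lemma 1.** *If all components of $G$ have even order, then every maximal forest $R$ of $G$ contains a parity forest of $G$.*

*Proof.* Each component has an even number of even vertices. Pair them up and take the symmetric difference of the paths of $R$ joining the pairs. ∎

**Lemma 2.** *Every forest has an odd 2-colouring. For any vertex $r$, it also has a 2-colouring that gives colour 1 to all edges at $r$ and is odd at all other vertices.*

*Proof.* Root each nontrivial tree at a leaf, except that for the second statement the tree containing $r$ is rooted at $r$. Give the edges at the roots colour 1 and work outwards. If a non-root vertex has an even number of child edges, give them the colour of its parent edge. Otherwise give them the other colour. ∎

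We will also use three immediate facts about 2-colourings.

- If the colouring is odd at a non-isolated vertex $x$, then $x$ sees one colour when its degree is odd, and both colours when its degree is even.
- Swapping the colours of $k$ edges at $x$ changes the number of edges of each colour at $x$ by $k$ modulo 2.
- If $H-v$ is a forest, then $H$ has a 2-colouring that is *odd away from $v$*, meaning odd at all other vertices. To obtain it, split $v$ into leaves and apply Lemma 2.

**Lemma 3.** *Let $v$ be an even vertex of $G$, and let $F$ be a parity forest of $G-v$. Suppose that one of the following holds:*

*(a) some tree of $F$ is joined to $v$ by an odd number of edges;*

*(b) all bouquets at $v$ are even, and an odd number of neighbours of $v$ are isolated in $F$;*

*(c) all bouquets at $v$ are even, and some neighbour $r$ of $v$ has positive even degree in $F$.*

*Then $G$ has an odd 3-colouring in which $v$ sees colours 1 and 2, and every other vertex sees colour 3.*

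*Proof.* Give colour 3 to the edges of $G-v$ outside $F$. It remains to find an odd 2-colouring of the graph $H$ formed by $F$ and the edges at $v$.

In case (a), take a 2-colouring of $H$ that is odd away from $v$. The two colours have the same parity at $v$. If both are even, swap the colours on the given tree and on its edges to $v$.

In cases (b) and (c), let $X$ be the set of neighbours of $v$ that are isolated in $F$. If $|X|$ is odd, take an odd 2-colouring of $F$. Otherwise (c) holds; add $r$ to $X$ and colour $F$ by the second statement of Lemma 2. For each $x\in X$, give one edge of the bouquet $vx$ colour 2 and the rest colour 1. For each other neighbour $x$ of $v$, give the whole bouquet $vx$ a colour that $x$ sees in $F$. The result is odd away from $v$. It is also odd at $v$, because $|X|$ is odd. ∎

## 3. Proof of Theorem A

Call $G$ *good* if it has an odd 3-colouring, or if some $G-e$ has an odd 3-colouring in which the ends of $e$ see a common colour. Giving $e$ colour 4 shows that this is exactly the conclusion of Theorem A.

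Let $G$ be connected and not good. We show that it is one of the excluded triangles.

If its order $n$ were even, we could give a parity forest an odd 2-colouring and all other edges colour 3. So $n$ is odd, and clearly $n\ge3$.

**Step 1.** *For every vertex $v$, all components of $G-v$ have even order. Hence $G-v$ has a parity forest.*

Suppose that $C$ is the vertex set of a component of odd order. Then $G_1=G[C\cup\{v\}]$ and $G_2=G-C$ are connected, have even order, and share only $v$. Let $F_i$ be a parity forest of $G_i$, and give the other edges of $G_i$ colour $i$.

If $v$ has positive even degree in the forest $F=F_1\cup F_2$, delete one edge of $F$ at $v$ from both $F$ and $G$. Now $d_F(v)$ is odd or zero. So $F$ has an odd colouring with the two colours $3$ and $*$ in which $v$ does not see $*$. Replace $*$ by 2 in $G_1$ and by 1 in $G_2$. The resulting colouring is odd. If an edge of $G_i$ was deleted, both its ends see $i$. Thus $G$ is good, a contradiction.

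**Step 2.** *All bouquets at an even vertex are even.*

Suppose that $v$ is even and the bouquet $vx$ is odd. Let $F$ be a parity forest of $G-v$, and let $T$ be its tree containing $x$. By Lemma 3(a), $T$ sends an even number of edges to $v$. Hence some component of $T-x$ sends an odd number. Let $e$ be the edge of $T$ joining that component to $x$. Then Lemma 3(a) applies to $G-e$ and $F-e$, and both ends of $e$ see colour 3. So $G$ is good, a contradiction.

If $n=3$, then $G$ is a Shannon triangle by Step 1. Two odd bouquets would meet at an even vertex, so by Step 2 it has type $(2,2,2)$ or $(2,2,1)$. **We now assume $n\ge5$ and derive a contradiction.**

**Step 3.** *No odd vertex is a cut vertex.*

Suppose that $v$ is an odd cut vertex, and take a parity forest of $G-v$. One of its trees sends an odd number of edges to $v$. As $v$ is a cut vertex, there is an edge $e=vy$ with $y$ outside that tree. Colour $G-e$ by Lemma 3(a).

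If $y$ is even in $G$, then $e$ has a parallel edge by Step 2, and both ends see its colour. If $y$ is odd in $G$, then it is even in $G-e$. It therefore sees a colour besides 3, and $v$ sees that colour too. In both cases $G$ is good, a contradiction.

For the next two steps we record what Step 2 and Lemma 3(b),(c), applied to $G$ or to $G-e$, tell us.

> **(∗)** Let $u$ be an even vertex. Let $F$ be a parity forest of $G-u$, or of $G-u-e$ for some edge $e$ of $G-u$. Then every neighbour of $u$ that has even degree in $F$ is isolated in $F$, and the number of these neighbours is even.

Otherwise $G$ would be good, since the ends of any deleted edge $e$ would both see colour 3.

**Step 4.** *No two even vertices are adjacent.*

Suppose that $u$ and $w$ are even and adjacent, and let $F$ be a parity forest of $G-u$. The bouquet $uw$ is even, so $d_F(w)$ is odd. Choose an edge $e=wx$ of $F$. By (∗), $w$ is isolated in $F-e$.

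Both $F$ and $F-e$ have an even number of isolated neighbours of $u$. Hence $x$ too is a neighbour of $u$ that is isolated in $F-e$. Thus $e$ forms a whole component of $F$. Moreover, $x$ is even in $G$, since $d_F(x)=1$ and the bouquet $ux$ is even.

If $w$ had a neighbour $y\notin\{u,x\}$, Step 2 would give two edges $f,f'$ joining $w$ to $y$. Then $F+f$ would be a parity forest of $G-u-f'$ in which $w$ has degree 2, contrary to (∗).

We have shown that an even vertex with an even neighbour has exactly two neighbours. This applies to each of the pairwise adjacent even vertices $u,w,x$. Since $G$ is connected, $n=3$, a contradiction.

Since $n$ is odd, $G$ has an even vertex. Fix one and call it $u$. By Steps 2 and 4, its neighbours are odd both in $G$ and in $G-u$. By (∗), **they are isolated in every parity forest of $G-u$.**

**Step 5.** *Some neighbour $w$ of $u$ has exactly one other neighbour $x$.*

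Take a component $C$ of $G-u$ and a vertex $r$ of $C$. Among the neighbours of $u$ in $C$, choose $w$ at maximum distance from $r$ in $C$. By Step 3, every component of $C-w$ contains a neighbour of $u$. In a component not containing $r$, that neighbour would be farther from $r$ than $w$ is. So $C-w$ is connected, and it is nonempty by Step 1.

We can therefore choose a maximal forest $R$ of $G-u$ in which $w$ is a leaf, say with neighbour $x$. Let $F\subseteq R$ be a parity forest of $G-u$.

Suppose that $w$ has a neighbour $z\notin\{u,x\}$. Adding one edge $wz$ to $R$ creates a unique cycle $Z$, and $Z$ has an edge $e$ not incident with $w$. The symmetric difference $F'=F\mathbin{\triangle}Z$ has the same degree parities as $F$. Since $w$ is isolated in $F$, we have $d_{F'}(w)=2$. If $e\notin E(F')$, then $F'$ is a parity forest of $G-u$. Otherwise $F'-e$ is a parity forest of $G-u-e$. Both possibilities contradict (∗).

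**Step 6.** *The final colouring.*

The vertex $w$ is odd and the bouquet $wu$ is even, so the bouquet $wx$ is odd.

*Case 1: $x$ is not adjacent to $u$.* Let $F$ be a parity forest of $G-w$, and give the other edges of $G-w$ colour 3. Note that $d_F(u)$ is odd. If $F$ contains a path from $u$ to $x$, delete its last edge from both $F$ and $G$. This edge is not incident with $u$, and both its ends see colour 3.

Now $u$ and $x$ lie in different trees of $F$, and $u$ is not isolated. Add one edge $wx$ to $F$ and take an odd 2-colouring of the resulting forest. By swapping colours within trees, arrange that this edge has colour 1 and that $u$ sees colour 1.

Give all remaining edges at $w$ colour 1. This adds an even number of edges of colour 1 at each of $u$ and $x$, and the odd vertex $w$ sees only colour 1. So $G$ is good.

*Case 2: $x$ is adjacent to $u$.* Then $x$ is odd, so it is not a cut vertex. As $n\ge5$, it follows that $u$ has a neighbour $y\notin\{w,x\}$. Take an odd 2-colouring of a parity forest $F$ of $G-u$. No edge of $F$ meets $u,w,x$ or $y$. Delete one edge $e$ of the bouquet $uw$, and give

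- colour 1 to the rest of the bouquet $uw$, to one edge $ux$, and to one edge $uy$;
- colour 2 to the bouquet $wx$ and to a second edge $uy$;
- colour 3 to all edges still uncoloured.

Colours 1 and 2 each occur an odd number of times at each of $u,w,x,y$. The vertex $w$ does not see colour 3. The vertices $u,x,y$ are odd in $G-e$, so colour 3 occurs an odd number of times at each of them. At any other vertex, colour 3 occurs on the odd number of edges of $G-u$ outside $F$, and on an even number of edges to $u$. So the colouring is odd. Both ends of $e$ see colour 1, and $G$ is good.

Both cases are contradictions, which proves Theorem A. ∎

## 4. Proof of Theorem B

This section is not needed for Theorem A. The use of smallest parity forests comes from [2, Lemma 3.8], and the last construction extends the two-star cover of [2, Corollary 3.10] and [6]. The even-order case of Claim 1 is a known observation, also used in [1].

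Suppose that the connected simple graph $G$ has no cover as in Theorem B. As before, its order is odd and at least 3.

If $F$ is a parity forest with fewest edges in a simple graph, then $F+e$ is a forest for every further edge $e$ of that graph. Indeed, a cycle $Z$ in $F+e$ would have length at least 3, making $F\mathbin{\triangle}Z$ a smaller parity forest.

Step 1 therefore still holds. In its proof, choose $F_1$ with fewest edges. Instead of deleting an edge at $v$, add to $F$ an edge of colour 1 at $v$. That edge alone receives two colours, namely 1 and 3.

Fix an even vertex $v$. For a parity forest $F$ of $G-v$, let $H$ consist of $F$ and the edges at $v$. Let $H_0$ be the component of $H$ containing $v$, and let $K=(G-v)-E(F)$. Since $K$ is an odd subgraph,

> **(†)** neither $H$ nor any $H+e$ with $e\in E(K)$ has an odd 2-colouring.

**Claim 1.** *For any choice of $F$, if all degrees in $H_0$ are even, then $H_0$ spans $G$.*

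If $H_0$ had even order, a parity forest of $H_0$ and its complement would form an odd 2-colouring of $H_0$. The other components of $H$ are trees, so this would contradict (†). Hence $H_0$ has odd order.

If $H_0$ does not span $G$, take an edge $e=xy$ with $x$ in $H_0$ and $y$ outside. Then $e\in E(K)$, and $F+e$ is a forest. Take a 2-colouring of $H+e$ that is odd away from $v$. The vertex $x$ has odd degree in $H+e$, so it sees only one colour. Within $H_0$, colour 1 thus has even degree at $x$, and odd degree at each of the $|V(H_0)|-2$ vertices other than $x$ and $v$. By the handshake lemma it has odd degree at $v$. So does colour 2, contrary to (†).

**Claim 2.** *The only even vertex of $G$ is $v$.*

Choose $F$ with fewest edges. Suppose that $H_0$ has a vertex of odd degree, and let $P$ be a shortest path in $H_0$ from $v$ to the set of such vertices. Let $x$ be its last vertex, and take an edge $e=xy$ of $K$. Since $F+e$ is a forest, the tree $T$ of $F$ containing $y$ is disjoint from $P$. By Lemma 3(a), $T$ sends an even number of edges to $v$.

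Take a 2-colouring of $H+e$ that is odd away from $v$. Swap the colours on $P$, on $e$, on $T$, and on the edges from $T$ to $v$. At a vertex of $T$, all edges are swapped. A vertex of $P-v$ has even degree in $H+e$, and exactly two of its edges are swapped. So the new colouring is also odd away from $v$. An odd number of edges at $v$ are swapped, so one of the two colourings is odd, contrary to (†).

Thus all degrees in $H_0$ are even, and $H_0$ spans $G$ by Claim 1. Adding $K$ shows that every vertex other than $v$ is odd in $G$.

**Claim 3.** *Every vertex $q$ of $G-v$ that is not a cut vertex of $G-v$ is adjacent to $v$.*

Otherwise $q$ is odd in $G-v$. Choose $F$ inside a maximal forest of $G-v$ in which $q$ is a leaf. Then $d_F(q)$ is even and at most 1, so $q$ is isolated in $H$. By Claim 2 all degrees in $H$ are even, which contradicts Claim 1.

**The cover.** Take an end-block $B$ of a component of $G-v$. Let $s$ be the cut vertex of $G-v$ in $B$, or any vertex of $B$ if there is none. By Claim 3, every vertex of $B-s$ is adjacent to $v$. Choose $w$ in $B-s$, non-adjacent to $s$ if possible. The set $Q=N_G(w)\setminus\{v\}$ lies in $B$ and has even size.

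Let $S$ be the star of all edges at $w$, and define $L$ as follows.

- If $s\notin Q$, let $L$ be the star with centre $v$ and leaves $Q\cup\{w\}$.
- If $s\in Q$, then $s$ is adjacent to all of $B-s$ by the choice of $w$. Pick $q\in Q\setminus\{s\}$. Let $L$ consist of the edge $sq$ and the star with centre $v$ and leaves $(Q\cup\{w\})\setminus\{s,q\}$.

Both $S$ and $L$ are odd subgraphs, and their only common edge is $vw$. Removing their edges from $G$ isolates $w$, lowers the degree of $v$ by an odd number, and lowers every other degree by 0 or 2. By Claim 2, the remaining edges form an odd subgraph. Together with $S$ and $L$, it gives the required cover, a contradiction. ∎

## References

1. M. Kano, S. Maezawa and K. Ozeki, *Odd edge colorings of graphs with odd order*, arXiv:2604.15824 (2026).
2. X.-C. Liu, M. Petruševski and X. Yang, *On graph odd edge-colorings and odd edge-coverings*, arXiv:2406.10192 (2024).
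3. B. Lužar, M. Petruševski and R. Škrekovski, *Odd edge coloring of graphs*, Ars Math. Contemp. 9 (2015), 277–287.
4. T. Mátrai, *Covering the edges of a graph by three odd subgraphs*, J. Graph Theory 53 (2006), 75–82.
5. M. Petruševski, *Odd 4-edge-colorability of graphs*, J. Graph Theory 87 (2018), 460–474.
6. M. Petruševski and R. Škrekovski, *Coverability of graph by three odd subgraphs*, J. Graph Theory 92 (2019), 304–321.
7. M. Petruševski and R. Škrekovski, *Odd decompositions and coverings of graphs*, European J. Combin. 91 (2021), 103225.
8. L. Pyber, *Covering the edges of a graph by…*, in: Sets, Graphs and Numbers, Colloq. Math. Soc. János Bolyai 60 (1991), 583–610.
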